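\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\def\im{\mathrm{i}}
\def\d{\mathrm{d}}
\def\e{\mathrm{e}}
\def\O{\mathcal{O}}
\def\Ai{\operatorname{Ai}}
\def\Bi{\operatorname{Bi}}

\begin{document}

\title[The exact range of the enveloping property]{The exact range of the enveloping property\\ for the real zeros of the cylinder and Airy functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nemes proved that McMahon's expansion envelops the zeros of the cylinder functions of order $|\nu|<\frac12$. We show that this property holds if and only if $|\nu|\le(\pi^2+2)/(2\pi^2-4)$, and we determine what replaces it for every other real order. Unless $\nu$ is half an odd integer, the partial sums exceed the zero up to a certain index and alternate around it from then on. The largest value of this index over all zeros is given by an explicit criterion, and for large $\nu$ we compute it up to rounding; it is asymptotic to $\e\pi\nu/2$ away from half-integer orders. We also prove the remaining enveloping conjectures of Fabijonas and Olver, which concern the zeros of $\Ai'$ and $\Bi'$ and the values of the Airy functions and their derivatives at each other's zeros.
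\end{abstract}

\maketitle

\section{Introduction}

For real $\nu$ and $0\le\alpha<1$, consider the cylinder function
\[
\mathscr C_\nu(z,\alpha)=J_\nu(z)\cos(\pi\alpha)+Y_\nu(z)\sin(\pi\alpha).
\]
As in \cite{Nemes}, its positive zeros are written $j_{\nu,\kappa}$, where $\kappa=k+\alpha>\frac12(|\nu|-\nu)$ and $k$ is an integer. Put
\[
\beta_{\nu,\kappa}=\left(\kappa+\tfrac12\nu-\tfrac14\right)\pi,\qquad w_\nu=\left(\tfrac12|\nu|-\tfrac14\right)\pi,\qquad \mu=4\nu^2 .
\]
As $k$ and $\alpha$ vary, $\beta_{\nu,\kappa}$ takes every value greater than $w_\nu$. McMahon's expansion \cite{McMahon}, \cite[\S10.21(vi)]{DLMF} reads
\begin{equation}\label{McM}
j_{\nu,\kappa}\sim\beta_{\nu,\kappa}+\sum_{n=1}^\infty\frac{c_n(\nu)}{\beta_{\nu,\kappa}^{2n-1}},\qquad k\to+\infty .
\end{equation}
The $c_n(\nu)$ are polynomials in $\mu$, beginning with
\begin{equation}\label{c123}
c_1=-\frac{\mu-1}{8},\quad c_2=-\frac{(\mu-1)(7\mu-31)}{384},\quad c_3=-\frac{(\mu-1)(83\mu^2-982\mu+3779)}{15360}.
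\end{equation}
Let $S_N(\nu,w)=w+\sum_{n=1}^{N-1}c_n(\nu)w^{1-2n}$. We call \eqref{McM} \emph{enveloping at the index $N$} if $j_{\nu,\kappa}$ lies in the closed interval with endpoints $S_N(\nu,\beta_{\nu,\kappa})$ and $S_{N+1}(\nu,\beta_{\nu,\kappa})$. Equivalently, the $N$th error term is the first neglected term multiplied by a number in $[0,1]$. If this holds for all $N\ge1$, the expansion \emph{envelops} the zero. We use the same words for other expansions.

For $|\nu|<\frac12$ and $\alpha=0$, the first three partial sums were compared with the zeros by Watson \cite[\S15.33]{Watson} and by F\"orster and Petras \cite{FP}. Elbert and Laforgia \cite{EL} conjectured the enveloping property for $|\nu|<\frac12$, and Nemes \cite[Theorem 1.1]{Nemes} proved that for such $\nu$ the expansion envelops every zero with $\beta_{\nu,\kappa}>0$. For larger orders, there are error bounds for particular short truncations, due to Hethcote \cite{Hethcote} and to Gatteschi and Giordano \cite{GG}. See also \cite{BKP} for derivatives and \cite{Dunster} for an approximation that is uniform in $\nu$.

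In \cite[Section 6]{Nemes}, Nemes asked what happens for $|\nu|>\frac12$. He observed graphically that the coefficients appear to alternate for $\frac12<|\nu|<\frac1{14}\sqrt{217}$, and suggested that the expansion might be enveloping there. Our first result confirms the observation, and shows that the enveloping property ends earlier. Set
\[
\nu_0=\frac{\pi^2+2}{2\pi^2-4}=0.7541\ldots,\qquad \nu_1=\frac{\sqrt{217}}{14}=1.0522\ldots .
\]

\begin{theorem}\label{range}
\textup{(i)} The expansion \eqref{McM} envelops every $j_{\nu,\kappa}$ with $\beta_{\nu,\kappa}>0$ if and only if $|\nu|\le\nu_0$.

\textup{(ii)} Let $\frac12<|\nu|<\nu_1$. Then $(-1)^nc_n(\nu)>0$ for all $n\ge1$, and \eqref{McM} is enveloping at every index $N\ge3$. It envelops $j_{\nu,\kappa}$ if and only if $j_{\nu,\kappa}\ge S_2(\nu,\beta_{\nu,\kappa})$. This inequality holds whenever $|\nu|\le1$ and $\beta_{\nu,\kappa}\ge\pi$, and in particular for all zeros of $J_\nu$ with $\frac12<\nu\le1$.

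\textup{(iii)} If $|\nu|\ge\nu_1$, then \eqref{McM} envelops no zero.
\end{theorem}

This is a special case of a description that covers all orders.

\begin{theorem}\label{all}
Let $|\nu|>\frac12$. If $\cos(\pi\nu)=0$, the partial sums of \eqref{McM} decrease to $j_{\nu,\kappa}$. Otherwise, for each zero there is an integer $m\ge2$ such that \eqref{McM} is enveloping at the index $N$ if and only if $N\ge m-1$. The largest value of $m$ over all $\kappa$ is the least $N$ for which $S_N(\nu,w_\nu)\le0$. If $|\nu|\to\infty$ with $\log|\sec(\pi\nu)|=o(|\nu|^{1/2})$, then, uniformly in $\kappa$,
\[
m=\tfrac12\e\pi|\nu|+\tfrac12\log|\sec(\pi\nu)|+\O(\log|\nu|).
\]
\end{theorem}

We next turn to the Airy functions. Let $a_k$, $b_k$, $a_k'$ and $b_k'$ be the $k$th negative zeros of $\Ai$, $\Bi$, $\Ai'$ and $\Bi'$. With $t_k=\frac38\pi(4k-1)$ and $t_k'=\frac38\pi(4k-3)$, one has \cite[\S9.9(iv)]{DLMF}
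\begin{equation}\label{UVW}
\begin{aligned}
a_k'&=-U(t_k'),&\quad |\Ai'(a_k)|&=V(t_k),&\quad |\Ai(a_k')|&=W(t_k'),\\
b_k'&=-U(t_k),& |\Bi'(b_k)|&=V(t_k'),& |\Bi(b_k')|&=W(t_k),
\end{aligned}
\end{equation}
where
\begin{align}
U(t)&\sim t^{2/3}\left(1-\frac7{48t^2}+\frac{35}{288t^4}-\frac{181223}{207360t^6}+\cdots\right),\label{U}\\
V(t)&\sim\pi^{-1/2}t^{1/6}\left(1+\frac5{48t^2}-\frac{1525}{4608t^4}+\cdots\right),\label{V}\\
W(t)&\sim\pi^{-1/2}t^{-1/6}\left(1-\frac7{96t^2}+\frac{1673}{6144t^4}-\frac{84394709}{26542080t^6}+\cdots\right).\label{W}
\end{align}
Following work of Pittaluga and Sacripante \cite{PS} on the first few error terms for the zeros, Fabijonas and Olver \cite{FO} conjectured error bounds of enveloping type for $a_k$, $b_k$ and the six quantities in \eqref{UVW}. Nemes \cite[Theorem 1.2]{Nemes} settled the cases of $a_k$ and $b_k$ and left the other six open.

\begin{theorem}\label{airy}
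For every $k\ge1$, the expansions \eqref{U}--\eqref{W} envelop all six quantities in \eqref{UVW}.
\end{theorem}

Section \ref{S2} contains more precise forms of these results. They are proved in Sections \ref{S3}--\ref{S6}, and Section \ref{S7} comments on their scope.

\section{Main results}\label{S2}

We use the setting of \cite[Section 2]{Nemes}. For $\nu\ge0$ and $x>0$, write $H^{(1)}_\nu(x)=|H^{(1)}_\nu(x)|\e^{\im\theta_\nu(x)}$, with $\theta_\nu$ continuous and $\theta_\nu(0+)=-\frac\pi2$. The function $\Theta_\nu=\theta_\nu+(\frac12\nu+\frac14)\pi$ increases from $w_\nu$ to $+\infty$. Let $X_\nu$ be its inverse, and put $X_{-\nu}=X_\nu$. Then
\begin{equation}\label{Xbasic}
X_\nu(\beta_{\nu,\kappa})=j_{\nu,\kappa},\qquad X_\nu(w_\nu)=0,\qquad X_\nu'=\tfrac\pi2X_\nu\,|H_\nu^{(1)}(X_\nu)|^2 .
\end{equation}
All our statements are even in $\nu$, so from now on $\nu>0$. We write
\[
R_N(\nu,w)=X_\nu(w)-S_N(\nu,w).
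\]

For $\nu<\frac12$, Nemes represented $X_\nu$ by a Cauchy integral over the imaginary axis. For $\nu>\frac12$, the branch point $w_\nu$ lies in the right half-plane and a second integral appears.

\begin{theorem}\label{rep}
Let $\nu>\frac12$ and $\sigma=\operatorname{sgn}\cos(\pi\nu)$. The function $X_\nu$ extends analytically to the half-plane $\Re w>0$ cut along $(0,w_\nu]$. In this domain, and also at $w=w_\nu$,
\begin{equation}\label{Xrep}
\frac{X_\nu(w)}{w}=1+\sigma\int_0^{+\infty}\frac{p(s)}{w^2+s^2}\,\d s-\int_0^{w_\nu}\frac{q(u)}{w^2-u^2}\,\d u ,
\end{equation}
where $p(s)=\frac2\pi|\Re X_\nu(\im s)|$ and $q(u)=\frac2\pi\Im X_\nu(u+\im0)$. Both functions are bounded, $p(s)=\O(\e^{-2s})$, and $q>0$ outside a finite set. If $\sigma\ne0$, then $p>0$.
\end{theorem}

The two integrals contribute with opposite signs to every second remainder. The next theorem says that the dominant one changes exactly once as $N$ grows.

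\begin{theorem}\label{pattern}
Let $\nu>\frac12$ and $\cos(\pi\nu)\ne0$. For each $w\ge w_\nu$, there is an integer $m=m(\nu,w)\ge2$ with $(-1)^{m-1}\cos(\pi\nu)>0$ such that
\[
R_N(\nu,w)<0\quad(N<m),\qquad R_m(\nu,w)\ge0,\qquad(-1)^{N-m}R_N(\nu,w)>0\quad(N>m).
\]
It is a non-increasing function of $w$. For $w$ close to $w_\nu$ and for large $w$, it equals
\[
m_{\max}(\nu)=\min\{N:S_N(\nu,w_\nu)\le0\}\quad\text{and}\quad m_{\min}(\nu)=\min\{n:c_n(\nu)>0\},
\]
respectively. Moreover, $c_n(\nu)>0$ precisely when $n-m_{\min}(\nu)$ is even and non-negative.
\end{theorem}

Let $\tau_0=0.2261\ldots$ be the positive root of $\coth\tau-\tau=\frac12\e\pi$, and define
\[
N^*(\nu)=\frac{\e\pi}2\nu+\frac34\log\nu+\frac12\log|\sec(\pi\nu)|+\frac12\log\frac{\pi\e^{3/2}(1+\e^2)\cosh\tau_0}{\sqrt2}-\frac{\e\pi}4 .
\]
The last two terms add up to $0.090\ldots$.

\begin{theorem}\label{large}
If $\nu\to+\infty$ with $\log|\sec(\pi\nu)|=o(\nu^{1/2})$, then
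\[
N^*(\nu)-o(1)\le m_{\max}(\nu)\le N^*(\nu)+2+o(1),\qquad m_{\min}(\nu)\ge N^*(\nu)-\log\nu-\O(1).
\]
\end{theorem}

The parity of $m_{\max}(\nu)$ is known. Theorem \ref{large} therefore identifies it exactly, unless $N^*(\nu)$ is within $o(1)$ of an integer of that parity.

For the Airy functions, we use the identities \cite[\S9.8(i)]{DLMF}, \cite[Section 2]{Nemes}
\[
\Bi(-x)+\im\Ai(-x)=\sqrt{\frac x3}\,\e^{\frac{2\pi}3\im}H^{(1)}_{1/3}\left(\tfrac23x^{3/2}\right),\quad
\Bi'(-x)+\im\Ai'(-x)=\frac x{\sqrt3}\,\e^{\frac\pi3\im}H^{(1)}_{2/3}\left(\tfrac23x^{3/2}\right).
\]
Together with \eqref{Xbasic} and the Wronskian $\Ai\Bi'-\Ai'\Bi=1/\pi$, they show that \eqref{UVW} holds with
\[
U(t)=\left(\tfrac32X_{2/3}(\tfrac23t)\right)^{2/3},\qquad V(t)=\frac{t^{1/6}}{\sqrt\pi}G_{1/3}(\tfrac23t),\qquad W(t)=\frac{t^{-1/6}}{\sqrt\pi}G_{2/3}(\tfrac23t),
\]
where $G_\nu(w)=(X_\nu(w)/w)^{1/2-\nu}X_\nu'(w)^{-1/2}$. Since $t_k,t_k'\ge\frac38\pi$, the following statement contains Theorem \ref{airy}.

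\begin{theorem}\label{airy2}
The expansion \eqref{U} envelops $U(t)$ for $t\ge\frac38\pi$, the expansion \eqref{V} envelops $V(t)$ for $t>0$, and the expansion \eqref{W} envelops $W(t)$ for $t\ge\frac18\pi$. For $t\ge\frac18\pi$, \eqref{U} is enveloping at every index $N\ge3$.
\end{theorem}

\paragraph{\textbf{Remark.}} The use of Cauchy's formula for the inverse phase function is due to Nemes. So is the formula for $\Theta_\nu$ on the imaginary axis in terms of $I_\nu/K_\nu$ \cite[Section 3]{Nemes}, which is our starting point. His continuation of $X_\nu$ rests on the univalence of $\Theta_\nu$ in the right half-plane, which fails for large orders. We use instead the univalence of $\log(I_\nu/K_\nu)$, which holds for all $\nu>0$.

\section{Proof of Theorem \ref{rep}}\label{S3}

In this section $\nu>0$ is arbitrary. Let $\mathcal H$ be the open right half-plane and $\mathcal D$ the open first quadrant. If a function is zero-free on $\mathcal H$ and positive on the positive axis, its argument is taken to be continuous and to vanish on that axis.

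The function $z^\nu K_\nu(z)$ is continuous and zero-free on $\overline{\mathcal H}$ \cite[\S15.7]{Watson}. For $\rho>-1$,
\begin{equation}\label{prod}
z^{-\rho}I_\rho(z)=\frac{2^{-\rho}}{\Gamma(\rho+1)}\prod_j\left(1+\frac{z^2}{j^2}\right),
\end{equation}
where $j$ runs over the positive zeros of $J_\rho$ \cite[\S15.41]{Watson}. In $\mathcal H$, the argument of each factor has the sign of $\Im z$. For $x>0$, the connection formulae \cite[\S10.27]{DLMF} give
\begin{equation}\label{conn}
I_\nu(-\im x)=\e^{-\frac\pi2\im\nu}J_\nu(x),\qquad(-\im x)^\nu K_\nu(-\im x)=\tfrac\pi2x^\nu|H_\nu^{(1)}(x)|\,\e^{\im(\Theta_\nu(x)-w_\nu)} .
\end{equation}
Letting $x\to0$, we see that $\Theta_\nu(x)-w_\nu$ is the continuous argument in the second formula.

For $\Im w\ge0$ and $w-w_\nu\notin\pi\mathbb Z$, define, with the principal logarithm,
\[
\ell(w)=-2\im w+\log\left(1-\e^{2\im(w-w_\nu)}\right).
\]
Thus $\e^{\ell(w)}=\e^{-2\im w}-\e^{-2\im w_\nu}$. For real $v$ and $s>0$, direct calculation gives
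\begin{align}
\ell(w_\nu+v)&=\log|2\sin v|-\im\left(\pi\nu+v+\pi\lfloor v/\pi\rfloor\right),\label{lreal}\\
\ell(\im s)&=\log\left(\e^{2s}-\sin(\pi\nu)-\im\cos(\pi\nu)\right).\label{limag}
\end{align}
In particular, $|\Im\ell(\im s)|<\frac\pi2$. Also, $\Im\ell(\im s)$ has the sign of $-\cos(\pi\nu)$ and is $\O(\e^{-2s})$.

\begin{lemma}\label{conformal}
The function $h(z)=\log(\pi I_\nu(z)/K_\nu(z))$ maps $\mathcal H$ conformally onto a domain $\Sigma$, and $\Im h(z)$ has the sign of $\Im z$. Its inverse $\psi$ has a bounded derivative and is bounded on each set $\{\omega\in\Sigma:\Re\omega\le c,\ |\Im\omega|\le c\}$. Furthermore,
\begin{equation}\label{hbdry}
h(-\im x)=\ell(\Theta_\nu(x))\qquad(x>0,\ J_\nu(x)\ne0).
\end{equation}
Every $\omega\in\partial\Sigma$ satisfies $|\Im\omega|>\pi\nu$, and those with $\Im\omega<0$ satisfy $|\e^\omega+\e^{-2\im w_\nu}|=1$. In particular, $\Sigma$ contains the strip $|\Im\omega|\le\pi\nu$.
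\end{lemma}

\begin{proof}
By the Wronskian, $1/h'(z)=zI_\nu(z)K_\nu(z)$. This function is continuous on $\overline{\mathcal H}$, and it is bounded there by the large-$z$ expansions \cite[\S10.40(i)]{DLMF}. By \eqref{conn}, its real part at $z=\pm\im x$ is $\frac\pi2xJ_\nu^2(x)\ge0$. Hence its real part is positive in $\mathcal H$, and so $\Re h'>0$. Since $\mathcal H$ is convex, $h$ is univalent by the Noshiro--Warschawski criterion \cite[Ch.~2]{Duren}. Also, $\Im h$ vanishes on the real axis and increases with $\Im z$.

The function $\arg K_\nu(z)+\Im z$ is bounded on $\mathcal H$, and $\arg I_\nu(z)$ has the sign of $\Im z$. Therefore $|\Im h(z)|\ge|\Im z|-\O(1)$. If $\Im z$ is bounded and $\Re z\to+\infty$, then $\Re h(z)\to+\infty$. This proves the boundedness assertion for $\psi$.

Put $v=\Theta_\nu(x)-w_\nu$. Then $J_\nu(x)=|H_\nu^{(1)}(x)|\sin v$, so $J_\nu$ has $\lfloor v/\pi\rfloor$ zeros in $(0,x)$. By \eqref{prod} and \eqref{conn}, at $z=-\im x$ we have
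\[
|\pi I_\nu/K_\nu|=|2\sin v|,\qquad\arg I_\nu=-\tfrac\pi2\nu-\pi\lfloor v/\pi\rfloor,\qquad\arg K_\nu=\tfrac\pi2\nu+v .
\]
Comparison with \eqref{lreal} gives \eqref{hbdry}.

Finally, let $\omega=\lim h(z_n)\in\partial\Sigma$. The sequence $z_n$ is bounded. A limit point of it cannot lie in $\mathcal H$, and cannot be the origin or a zero of $I_\nu$, where $\Re h\to-\infty$. So $\omega$ or $\overline\omega$ equals $\ell(w)$ for some real $w>w_\nu$. The remaining assertions follow from \eqref{lreal}.
\end{proof}

Let $E$ consist of the points with $\Re w\ge0$ and $\Im w>0$, together with the points of $[0,w_\nu)$ that are not in $w_\nu+\pi\mathbb Z$.

\begin{lemma}\label{cont}
We have $\ell(E)\subset\Sigma$, and
\begin{equation}\label{Xformula}
X_\nu(w)=\im\psi(\ell(w)),\qquad w\in E,
\end{equation}
continues $X_\nu$ analytically to $\mathcal D$. This function is bounded on bounded sets, and $X_\nu(w)=w+\O(1/w)$ as $w\to\infty$ in $\overline{\mathcal D}$. Moreover, $\Im X_\nu>0$ on $E$, while $\Re X_\nu(\im s)$ has the sign of $\cos(\pi\nu)$ and is $\O(\e^{-2s})$.
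\end{lemma}

\begin{proof}
We have $\Im\ell(w)=-2\Re w+\vartheta$, where $\vartheta=\arg(1-\e^{2\im(w-w_\nu)})\in(-\frac\pi2,\frac\pi2)$. We claim that $\Im\ell<\pi\nu$ on $E$. This is clear if $\nu\ge\frac12$ or $\Re w\ge\frac\pi4$. In the remaining case, $0<2(\Re w-w_\nu)<\pi$, and so $\vartheta<0$.

If $\Im w>0$, then $|\e^{\ell(w)}+\e^{-2\im w_\nu}|=\e^{2\Im w}>1$. If $0\le w<w_\nu$, then $\Im\ell(w)>-2w_\nu-\frac\pi2=-\pi\nu$. By Lemma \ref{conformal}, the connected set $\ell(E)$ therefore does not meet $\partial\Sigma$.

The function $X_\nu$ is analytic along $(w_\nu,+\infty)$, with positive derivative. Take a positive point of this ray that is not in $w_\nu+\pi\mathbb Z$. By \eqref{hbdry}, $h(-\im X_\nu(w))=\ell(w)$ in a neighbourhood of that point, and $-\im X_\nu(w)\in\mathcal H$ when $\Im w>0$. Hence $\ell(E)$ meets $\Sigma$, so it lies in $\Sigma$, and \eqref{Xformula} is the required continuation.

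Hankel's expansions \cite[\S10.17(i)]{DLMF} continue $\Theta_\nu$ to large $z$ in $|\arg z|\le\frac{3\pi}4$, with $\Theta_\nu(z)=z+\O(1/z)$. This function has an inverse of the form $w+\O(1/w)$ for large $w$ in $|\arg w|\le\frac{2\pi}3$. By the identity theorem, that inverse agrees with $X_\nu$ in $\mathcal D$. The other assertions follow from \eqref{Xformula}, \eqref{limag} and Lemma \ref{conformal}; for the decay of $\Re X_\nu(\im s)=-\Im\psi(\ell(\im s))$, we use that $\psi$ is real on the real axis and $\psi'$ is bounded.
\end{proof}

\begin{lemma}\label{cauchy}
Let $w_*\ge0$. Let $F$ be holomorphic in $\mathcal D$, and continuous on $\overline{\mathcal D}$ except at finitely many points of $[0,w_*]$. Assume that $F$ is bounded near the non-zero exceptional points and is $\O(1/w)$ near $0$. Assume also that $F$ is real on $(w_*,+\infty)$, that $F\to1$ at infinity, and that $\Im F(\im s)=\O(\e^{-s})$ as $s\to+\infty$. Then, for $w>w_*$,
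\[
F(w)=1-\frac2\pi\int_0^{+\infty}\frac{s\,\Im F(\im s)}{w^2+s^2}\,\d s-\frac2\pi\int_0^{w_*}\frac{u\,\Im F(u)}{w^2-u^2}\,\d u .
\]
\end{lemma}

\begin{proof}
By reflection, $F(\sqrt\xi)-1$ is holomorphic in $\mathbb C\setminus(-\infty,w_*^2]$. Apply Cauchy's formula on a large circle together with the two sides of the cut, indented at the exceptional points. The large circle and the indentations contribute nothing in the limit. Hence
\[
F(w)-1=\frac1\pi\int_{-\infty}^{w_*^2}\frac{\Im F(\sqrt{\xi+\im0})}{\xi-w^2}\,\d\xi .
\]
It remains to substitute $\xi=-s^2$ and $\xi=u^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rep}]
By Lemma \ref{cont}, we may apply Lemma \ref{cauchy} to $F(w)=X_\nu(w)/w$ with $w_*=w_\nu$. This gives \eqref{Xrep} for $w>w_\nu$, and the stated properties of $p$ and $q$. The formula extends to the cut half-plane by analytic continuation, and to $w=w_\nu$ by monotone convergence.
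\end{proof}

\section{Proofs of Theorems \ref{pattern} and \ref{range}}\label{S4}

We first consider any function of the form
\begin{equation}\label{Fform}
F(w)=1+\sigma\int_0^{+\infty}\frac{p(s)}{w^2+s^2}\,\d s-\int_0^{w_*}\frac{q(u)}{w^2-u^2}\,\d u,\qquad w\ge w_*,
\end{equation}
where $p,q\ge0$ have finite moments of all non-negative orders. Put
\[
A_n=\int_0^{+\infty}s^{2n-2}p(s)\,\d s,\qquad B_n=\int_0^{w_*}u^{2n-2}q(u)\,\d u,\qquad f_n=(-1)^{n-1}\sigma A_n-B_n .
\]
By the Cauchy--Schwarz inequality, the sequences $A_n$, $B_n$ and $A_n+B_n$ are log-convex. Expanding the kernels in finite geometric series, we obtain
\begin{equation}\label{rN}
r_N(w):=F(w)-1-\sum_{n=1}^{N-1}\frac{f_n}{w^{2n}}=(-1)^{N-1}\sigma P_N(w)-Q_N(w),
\end{equation}
where
\[
P_N(w)=\int_0^{+\infty}\Big(\frac sw\Big)^{2N-2}\frac{p(s)\,\d s}{w^2+s^2},\qquad Q_N(w)=\int_0^{w_*}\Big(\frac uw\Big)^{2N-2}\frac{q(u)\,\d u}{w^2-u^2}.
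\]
Thus the $f_n$ are the asymptotic coefficients of $F$. In the case \eqref{Xrep}, we have $f_n=c_n(\nu)$ and $R_N(\nu,w)=wr_N(w)$. We call the index $N$ \emph{free} if $(-1)^{N-1}\sigma=1$.

\begin{lemma}\label{abstract}
Suppose that $\sigma=\pm1$, $w_*>0$, $F(w_*)$ is finite, and $p,q>0$ almost everywhere. Let $w\ge w_*$.
\begin{enumerate}
\item[(i)] If $N$ is not free, then $f_N<0$ and $r_N(w)<0$.
\item[(ii)] If $N$ is free, then $w^{2N}r_N(w)$ increases strictly with $w$ to the limit $f_N$. Moreover, $r_N(w_*)>0$ for all large free $N$.
\item[(iii)] If $N$ is free, $A_{N+1}\ge w_*^2A_N$ and $r_N(w)\ge0$, then $r_{N+2}(w)>0$.
\item[(iv)] Suppose that $n$ is not free, and that $|f_{n+1}|\ge w_*^2|f_n|$ or $|f_{n+2}|\ge w_*^4|f_n|$. Then $r_{N+2}(w_*)>r_N(w_*)$ for all free $N>n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is clear. As $w$ grows, $w^{2N}P_N(w)$ increases to $A_N$ and $w^{2N}Q_N(w)$ decreases to $B_N$. As $N$ grows, $P_N(w_*)$ tends to $+\infty$ and $Q_N(w_*)$ decreases. This proves (ii).

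For (iii), put $\rho=w_*/w$, so that $Q_{N+2}<\rho^4Q_N$. The fraction $(s^2+w_*^2)/(s^2+w^2)$ is non-decreasing in $s$. Hence
\begin{align*}
w^{2N+2}\left(P_{N+2}-\rho^4P_N\right)&=\int_0^{+\infty}s^{2N-2}(s^2-w_*^2)\frac{s^2+w_*^2}{s^2+w^2}\,p(s)\,\d s\\
&\ge\frac{2w_*^2}{w_*^2+w^2}\left(A_{N+1}-w_*^2A_N\right)\ge0 ,
\end{align*}
and so $r_{N+2}(w)>\rho^4r_N(w)$.

For (iv), let $C_k=A_k+B_k$. Then $|f_k|<C_k$ if $k$ is free, and $-f_k=C_k$ otherwise. By log-convexity, either hypothesis gives $C_{N+1}\ge w_*^2C_N$ for all $N>n$. For free $N>n$, it follows that $-f_{N+1}>w_*^2f_N$, which is the assertion.
\end{proof}

We now return to \eqref{Xrep}, and write $\gamma=|\cos(\pi\nu)|$.

\begin{lemma}\label{density}
Let $\nu\ge1$. The function $\phi(s)=\psi'(\Re\ell(\im s))$ is increasing and satisfies $0<\phi<\frac12$. For $s>0$, we have $p(s)<1$ and
\[
\frac{2\gamma}\pi\frac{\phi(s)}{\e^{2s}+1}\le p(s)\le\frac{2\gamma}\pi\frac{\phi(s)}{\e^{2s}-1}.
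\]
\end{lemma}

\begin{proof}
The function $g(r)=rI_\nu(r)K_\nu(r)$ increases from $0$ to $\frac12$ on the positive axis. This is known (cf.\ \cite{Hartman}), and has the following short proof. With $\varrho=1+(\nu^2-\frac14)r^{-2}$, we have
\[
g'''=4\varrho g'+2\varrho'g<4\varrho g',
\]
so $g'$ has no non-positive local minimum. Since $g'(0+)=1/(2\nu)$ and $g'(+\infty)=0$, it follows that $g'>0$.

Write $\ell(\im s)=x+\im y$. By \eqref{limag}, $x$ increases with $s$. As $\psi'(x)=g(\psi(x))$, the assertions about $\phi$ follow.

We use a theorem of Robertson \cite{Robertson}. Let $f$ be holomorphic in the unit disc with $f(0)=0$, and let $\Im f(\xi)$ have the sign of $\Im\xi$. Then $f(\xi)/f'(0)$ is an average of the functions $\xi/(1-2c\xi+\xi^2)$ with respect to a probability measure on $-1\le c\le1$. Consequently,
\[
\tfrac14\sin4\vartheta\le\frac{\Im f(\im\tan\vartheta)}{f'(0)}\le\tfrac12\tan2\vartheta,\qquad0\le\vartheta<\tfrac\pi4 .
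\]
By Lemma \ref{conformal}, this applies to $f(\xi)=\psi(x+4\nu\operatorname{artanh}\xi)-\psi(x)$. Taking $\vartheta=|y|/(4\nu)$ and using $\nu\ge1$, we get
\[
\sin|y|\le\nu\sin\frac{|y|}\nu\le\frac{|\Re X_\nu(\im s)|}{\phi(s)}\le2\nu\tan\frac{|y|}{2\nu}\le2\tan\frac{|y|}2<2 .
\]
By \eqref{limag}, $\e^x\sin|y|=\gamma$ and $\e^{2s}-1\le\e^x\cos y\le\e^x\le\e^{2s}+1$. Therefore
\[
\sin|y|\ge\frac\gamma{\e^{2s}+1},\qquad2\tan\frac{|y|}2=\frac{2\gamma}{\e^x+\e^x\cos y}\le\frac\gamma{\e^{2s}-1}.\qedhere
\]
\end{proof}

With $\zeta$ denoting Riemann's zeta function, the upper bound gives
\begin{equation}\label{Abound}
A_n\le\frac{\gamma\,\zeta(2n-1)}\pi\,\frac{(2n-2)!}{2^{2n-1}},\qquad n\ge2,\quad\nu\ge1 .
\end{equation}

\begin{lemma}\label{dichotomy}
Let $\nu\ge1$ and $N\ge3$. If $N\ge w_\nu+\frac12$, then $A_{N+1}\ge w_\nu^2A_N$. If $N<w_\nu+\frac12$, then $A_N<B_N$.
\end{lemma}

\begin{proof}
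Considering $s>w_\nu$ and $s<w_\nu$ separately, we obtain from Lemma \ref{density} that
\[
(s^2-w_\nu^2)p(s)\ge\frac{2\gamma}\pi\phi(w_\nu)\left(\frac{s^2}{\e^{2s}+1}-\frac{w_\nu^2}{\e^{2s}-1}\right).
\]
Multiply by $s^{2N-2}$ and integrate. It follows that $A_{N+1}\ge w_\nu^2A_N$ whenever
\[
w_\nu^2\le N\left(N-\tfrac12\right)\frac{1-2^{-2N-1}+3^{-2N-1}-\cdots}{\zeta(2N-1)} .
\]
For $N\ge3$, we have $\zeta(2N-1)<1+2^{2-2N}$. The last fraction therefore exceeds $1-2^{3-2N}\ge1-\frac1{2N}$, and the right-hand side exceeds $(N-\frac12)^2$. This proves the first assertion.

Now let $3\le N<w_\nu+\frac12$. Then $w_\nu>\frac52$, and so $\mu>17$. The inequality of the means gives $(2N-2)!\le(N-\frac12)^{2N-2}$. Since $w_\nu^2/4<\mu/6$ and $\zeta(5)<\pi/3$, the bound \eqref{Abound} yields
\[
A_N<\frac16\left(\frac\mu6\right)^{N-1}.
\]
It also yields $A_2<\frac1{10}$ and $A_3<\frac14$. As $|B_n+c_n|=A_n$, we deduce from \eqref{c123} that $B_2>\mu/36$ and
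\[
B_3-\frac\mu6B_2>\frac{(\mu-1)(109\mu^2-2326\mu+11337)}{46080}-\frac14-\frac\mu{60}>\frac{\mu-1}{14}-\frac14-\frac\mu{60}>0 .
\]
Here we used that the quadratic is at least $3296$ for $\mu\ge17$. By log-convexity,
\[
B_N\ge B_2\left(\frac\mu6\right)^{N-2}>\frac16\left(\frac\mu6\right)^{N-1}>A_N .\qedhere
\]
\end{proof}

\begin{lemma}\label{S4neg}
If $\frac12<\nu<\nu_1$, then $S_4(\nu,w_\nu)<0$.
\end{lemma}

\begin{proof}
By \eqref{c123},
\[
\frac{8w_\nu^5}{\mu-1}S_4(\nu,w_\nu)=w_\nu^4\left(\frac{\pi^2(2\nu-1)}{2(2\nu+1)}-1\right)+\frac{w_\nu^2(31-7\mu)}{48}-\frac{83\mu^2-982\mu+3779}{1920}.
\]
Since $\nu<1.053$, the first term is less than $0.57\cdot0.76<0.44$. Next, $31-7\mu=28(\nu_1^2-\nu^2)<59(\nu_1-\nu)$ and $(\nu-\frac12)^2(\nu_1-\nu)\le\frac4{27}(\nu_1-\frac12)^3$, so the second term is less than $0.08$. The last fraction is decreasing for $\mu\le\frac{31}7$, and exceeds $0.55$ at $\mu=\frac{31}7$.
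\end{proof}

\begin{proof}[Proof of Theorem \ref{pattern}]
Write $R_N(w)$ for $R_N(\nu,w)$. By Lemma \ref{abstract}(i) and (ii), there is a least $m$ with $R_m(w)\ge0$. It is free, and it does not increase with $w$. Since $c_1<0$, we have $R_1(w)<0$, so $m\ge2$. To obtain the sign pattern, we must prove that
\begin{equation}\label{step}
R_N(w)\ge0\ \Longrightarrow\ R_{N+2}(w)>0\qquad\text{for every free }N\ge2 .
\end{equation}
By Lemma \ref{abstract}(ii), the hypothesis of \eqref{step} implies $c_N>0$. There are three cases.

\emph{Case $N=2$.} Here $c_2>0$ forces $\nu<\nu_1$. Lemma \ref{S4neg} gives $R_4(w_\nu)=-S_4(\nu,w_\nu)>0$, and hence $R_4(w)>0$.

\emph{Case $N\ge3$, $\nu\ge1$.} Here $A_N-B_N=c_N>0$. Lemma \ref{dichotomy} then gives $A_{N+1}\ge w_\nu^2A_N$, and Lemma \ref{abstract}(iii) applies.

\emph{Case $N\ge3$, $\nu<1$.} The free indices are the even ones, and
\[
|c_3/c_1|>\tfrac{1179}{1920}>\left(\tfrac\pi4\right)^4>w_\nu^4 .
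\]
By Lemma \ref{abstract}(iv) and Lemma \ref{S4neg}, $R_k(w_\nu)>0$ for all even $k\ge4$. Hence $R_k(w)>0$ for all such $k$.

This proves \eqref{step}. Since $R_N(w_\nu)=-S_N(\nu,w_\nu)$, we have $m(\nu,w_\nu)=m_{\max}(\nu)$. By continuity and monotonicity, $m(\nu,w)$ has the same value for $w$ close to $w_\nu$. Finally, by Lemma \ref{abstract}(i) and (ii), $c_n>0$ if and only if $R_n(w)\ge0$ for all large $w$. This gives the statements about $m_{\min}(\nu)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{all}]
If $\cos(\pi\nu)=0$, then \eqref{rN} gives $R_N=-wQ_N(w)$, which increases to $0$ as $N\to\infty$. In the other case, enveloping at the index $N$ means $R_NR_{N+1}\le0$. The assertions then follow from Theorem \ref{pattern}, and from Theorem \ref{large}, which is proved in the next section.
\end{proof}

\begin{proof}[Proof of Theorem \ref{range}]
For $\nu<\frac12$ (including $\nu=0$), part (i) is Nemes's theorem, and for $\nu=\frac12$ all error terms vanish. Let $\nu>\frac12$. By what we have just proved, the expansion envelops $X_\nu(w)$ if and only if $R_2(\nu,w)\ge0$. This is impossible when $c_2\le0$, which gives (iii). It holds for all $w>w_\nu$ if and only if $S_2(\nu,w_\nu)\le0$, that is,
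\[
\pi^2(2\nu-1)\le2(2\nu+1).
\]
This is the condition $\nu\le\nu_0$, and (i) follows.

For $\nu<\nu_1$, we have $m_{\min}(\nu)=2$, and $m_{\max}(\nu)\le4$ by Lemma \ref{S4neg}. This gives (ii), apart from its last sentence. If $\nu\le1$ and $w\ge\pi$, then $R_4>0$, and so
\[
w^5R_2(\nu,w)>\pi^2c_2+c_3=\frac{\mu-1}{15360}\left(40\pi^2(31-7\mu)-83\mu^2+982\mu-3779\right).
\]
The bracket is concave in $\mu$ and positive at $\mu=1$ and $\mu=4$. Hence $R_2(\nu,w)>0$.
\end{proof}

\section{Proof of Theorem \ref{large}}\label{S5}

In this section, limits are taken as $\nu\to+\infty$ under the hypothesis of the theorem. For real $N\ge1$, put
\[
\mathcal P(N)=w_\nu P_N(w_\nu),\qquad\mathcal Q(N)=w_\nu Q_N(w_\nu).
\]
Then $\mathcal P$ is convex and $\mathcal Q$ is decreasing. For free $N$, we have $R_N(\nu,w_\nu)=\mathcal P(N)-\mathcal Q(N)$. By Lemma \ref{density}, $A_1=\O(1)$ uniformly in $\nu$, and so $\mathcal P(1)=\O(1/\nu)$.

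The uniform large-order expansions of $I_\nu$ and $K_\nu$ \cite[\S10.41(ii)]{DLMF} give, for $r=\nu/\sinh\tau$ and uniformly in $\tau>0$,
\begin{equation}\label{debye}
h(r)=2\nu(\coth\tau-\tau)+o(1),\qquad rI_\nu(r)K_\nu(r)=\frac{1+o(1)}{2\cosh\tau}.
\end{equation}

\begin{lemma}\label{PQ}
If $N=\e w_\nu+o(\nu^{1/2})$, then $\mathcal P(N)\sim\nu\,\e^{2(N-N^*(\nu))}$ and $\mathcal Q(N)\sim\nu$.
\end{lemma}

\begin{proof}
We have
\[
\mathcal P(N)=\frac\gamma{w_\nu^{2N-1}}\int_0^{+\infty}s^{2N-2}\e^{-2s}\,\frac{\e^{2s}p(s)}{\gamma(1+s^2/w_\nu^2)}\,\d s .
\]
By Lemma \ref{density}, the part $s\le1$ of the integral is $\O(1)$, and the last fraction is uniformly bounded for $s\ge1$. If $s/N\to1$, then $s/\nu\to\frac12\e\pi$. In that case $\phi(s)\to1/(2\cosh\tau_0)$ by \eqref{debye}, and the fraction tends to $1/(\pi(1+\e^2)\cosh\tau_0)$.

The probability density proportional to $s^{2N-2}\e^{-2s}$ has mean $N-\frac12$ and variance $\O(N)$. Chebyshev's inequality and Stirling's formula therefore give
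\begin{equation}\label{stirling}
\mathcal P(N)\sim\frac\gamma{\pi(1+\e^2)\cosh\tau_0}\,\frac{\Gamma(2N-1)}{(2w_\nu)^{2N-1}}\sim\frac{\sqrt2\,\gamma\,\nu^{-1/2}\,\e^{2(N-\e w_\nu)}}{\pi\e^{3/2}(1+\e^2)\cosh\tau_0}=\nu\,\e^{2(N-N^*(\nu))}.
\end{equation}

To treat $\mathcal Q$, introduce
\[
x=\frac{w_\nu^2-u^2}{2w_\nu},\qquad\d\lambda=\frac{w_\nu q(u)\,\d u}{w_\nu^2-u^2},\qquad\text{so that}\quad\mathcal Q(N)=\int\left(1-\frac{2x}{w_\nu}\right)^{N-1}\d\lambda .
\]
For $k=1,2$, put $y_k=(\beta_{\nu,k}^2-w_\nu^2)/(2w_\nu)$. Since $\beta_{\nu,k}=w_\nu+k\pi$, we have $y_k\to k\pi$. Subtract \eqref{Xrep} at $w_\nu$ from \eqref{Xrep} at $\beta_{\nu,k}$. As $j_{\nu,k}\sim\nu$ \cite[\S10.21(vii)]{DLMF}, we obtain
\[
\int\frac{y_k}{y_k+x}\,\d\lambda=\frac{w_\nu\,j_{\nu,k}}{\beta_{\nu,k}}+\O(1/\nu)\sim\nu,\qquad k=1,2 .
\]
The difference of these two relations shows that $\int x(1+x)^{-2}\,\d\lambda=o(\nu)$. Since $N/w_\nu\to\e$, the functions $(1-2x/w_\nu)^{N-1}$ and $y_1/(y_1+x)$ are both $1+\O(x)$ for $x\le1$, and both $\O(1/x)$ for $1\le x\le w_\nu/2$. Their difference is thus $\O(x(1+x)^{-2})$, and so $\mathcal Q(N)\sim\nu$.
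\end{proof}

\begin{proof}[Proof of Theorem \ref{large}]
Fix $\varepsilon>0$ and put $N_\pm=N^*(\nu)\pm\varepsilon$. By Lemma \ref{PQ}, for large $\nu$,
\[
\mathcal P(1)<\mathcal P(N_-)<\mathcal Q(N_-),\qquad\mathcal P(N_+)>\max\left(\mathcal P(N_-),\mathcal Q(N_+)\right).
\]
As $\mathcal P$ is convex and $\mathcal Q$ is decreasing, $\mathcal P<\mathcal Q$ on $[1,N_-]$ and $\mathcal P>\mathcal Q$ on $[N_+,+\infty)$. Hence $N_-<m_{\max}(\nu)<N_++2$.

To bound $m_{\min}(\nu)$, let $w_\nu-\frac{5\pi}6\le u\le w_\nu-\frac\pi6$. For large $\nu$, \eqref{lreal} gives $x=\Re\ell(u)\ge0$ and $|\Im\ell(u)|\le\pi(\nu-1)$, while \eqref{debye} gives $\psi(x)\ge\psi(0)>\nu/2$. Harnack's inequality for the positive harmonic function $\Re\psi(x+4\nu\operatorname{artanh}\xi)$ in the unit disc now yields
\[
\Im X_\nu(u)=\Re\psi(\ell(u))\ge\psi(x)\tan\frac\pi{4\nu}>\frac\pi8 .
\]
Consequently, $B_N\ge c\,w_\nu^{2N-2}$ for $N\le5\nu$, with an absolute constant $c>0$.

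Fix $D>0$, and choose a free $N$ with $0\le N^*(\nu)-\log\nu-D-N\le2$. By \eqref{Abound} and \eqref{stirling}, $A_N=\O(\e^{-2D}w_\nu^{2N-2})$ for large $\nu$, with an absolute implied constant. If $D$ is large enough, then $c_N=A_N-B_N<0$. By Theorem \ref{pattern}, this implies $m_{\min}(\nu)>N$.
\end{proof}

\section{Proof of Theorem \ref{airy2}}\label{S6}

Throughout this section, $\nu\in\{\frac13,\frac23\}$ and $z=-\im X_\nu(w)$. For real $w$, it follows from \eqref{Xbasic} and \eqref{conn} that
\begin{equation}\label{Gformula}
G_\nu(w)=\sqrt{\frac\pi2}\,\frac{w^{\nu-1/2}\,\e^{\im(w-w_\nu)}}{z^\nu K_\nu(z)} .
\end{equation}
By Lemma \ref{cont}, this formula continues $G_\nu$ to $\overline{\mathcal D}\setminus\{0\}$. The continuation is $\O(|w|^{\nu-1/2})$ on bounded sets. It tends to $1$ at infinity, by the large-$z$ behaviour of $K_\nu$.

\begin{lemma}\label{Gsigns}
For $s>0$, $\Im G_\nu(\im s)$ has the sign of $-\cos(\pi\nu)$, and it is $\O(\e^{-2s})$ as $s\to+\infty$. Moreover, $\Im G_{2/3}(u)<0$ for $0<u<w_{2/3}=\frac\pi{12}$.
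\end{lemma}

\begin{proof}
Let $\chi(z)=-\arg(z^\nu K_\nu(z))$. This harmonic function vanishes on the positive real axis. By \eqref{conn} and symmetry, it is positive on the positive imaginary axis. It is bounded below in $\mathcal D$, because $\chi(z)-\Im z$ is bounded. By the extended minimum principle, $\chi>0$ in $\mathcal D$. Thus all three terms on the right of
\[
\Im h(z)=\arg I_\nu(z)+\nu\arg z+\chi(z)
\]
have the sign of $\Im z$, and $|\chi|\le|\Im h|$.

For $w=\im s$, the numerator in \eqref{Gformula} equals $s^{\nu-1/2}\e^{-s}$. Hence $\arg G_\nu(\im s)=\chi(z)$, where $h(z)=\ell(\im s)$. The first assertion now follows from the properties of $\Im\ell(\im s)$ listed after \eqref{limag}.

Next, let $\nu=\frac23$ and $w=u=w_\nu-v$ with $0<v<\frac\pi{12}$. By \eqref{lreal}, $\Im h(z)=\frac\pi3+v\in(0,\frac\pi2)$, so $\Im z>0$. The formula $I_{-\nu}=I_\nu+\frac2\pi\sin(\pi\nu)K_\nu$ gives
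\[
\pi\frac{z^\nu I_{-\nu}(z)}{z^\nu K_\nu(z)}=2\sin(\pi\nu)+\e^{h(z)}=\e^{-2\im u}+\e^{2\im w_\nu}=2\cos(u+w_\nu)\,\e^{\im v}.
\]
As $h$ moves vertically from the real axis to $\ell(u)$, the quantity $2\sin(\pi\nu)+\e^h$ stays in the right half-plane. The continuous arguments therefore satisfy
\[
\arg(z^\nu I_{-\nu}(z))+\chi(z)=v .
\]
The first term is positive by \eqref{prod}, so $0<\chi(z)<v$. By \eqref{Gformula}, $\arg G_{2/3}(u)=\chi(z)-v\in(-\frac\pi{12},0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{airy2}]
In each case we apply Lemma \ref{cauchy} and then pass to the variable $t=\frac32w$. This preserves the form \eqref{Fform}, and the point $w_{2/3}$ becomes $t_*=\frac\pi8$. It suffices to show that the remainders $r_N(t)$ alternate in sign.

\emph{The function $V$.} Take $F=G_{1/3}$ and $w_*=0$. By Lemma \ref{Gsigns}, \eqref{Fform} holds with $\sigma=1$, $p>0$ and no second integral. Hence $r_N=(-1)^{N-1}P_N$, which alternates for all $t>0$.

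\emph{The function $W$.} Take $F=2-G_{2/3}$. By Lemma \ref{Gsigns}, Lemma \ref{abstract} applies with $\sigma=1$, so $r_N<0$ for even $N$. From \eqref{Gformula} with $z=0$, we get
\[
r_1(t_*)=1-\sqrt{\frac\pi2}\,\frac{2^{1/3}(\pi/12)^{1/6}}{\Gamma(2/3)}=0.067\ldots>0 .
\]
By \eqref{W}, $f_1=\frac7{96}$, $f_2=-\frac{1673}{6144}$ and $f_3>3$. As $t_*<1$, we have
\[
r_3(t_*)=r_1(t_*)-t_*^{-4}\left(f_1t_*^2+f_2\right)>0,\qquad|f_3|\ge t_*^2|f_2| .
\]
By Lemma \ref{abstract}(iv) and (ii), $r_N(t)>0$ for all odd $N$ and all $t\ge t_*$.

\emph{The function $U$.} Take $F(w)=(X_{2/3}(w)/w)^{2/3}$. By Lemma \ref{cont}, $\arg(X_{2/3}(w)/w)$ lies in $(0,\pi)$ for $0<w<w_{2/3}$. For $w=\im s$, it lies in $(0,\frac\pi2)$ and is $\O(\e^{-2s})$. So $\Im F>0$ on both sets, and Lemma \ref{abstract} applies with $\sigma=-1$. Hence $r_N<0$ for odd $N$.

Since $F$ vanishes at $t_*$, \eqref{U} gives
\[
r_4(t_*)=-1+\frac7{48t_*^2}-\frac{35}{288t_*^4}+\frac{181223}{207360t_*^6}>0 .
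\]
Also, $|f_2/f_1|=\frac56>t_*^2$. By Lemma \ref{abstract}(iv) and (ii), $r_N(t)>0$ for all even $N\ge4$ and all $t\ge t_*$.

Finally, at $t=\frac38\pi$ we have \cite[Table 9.9.1]{DLMF}
\[
U(t)=|a_1'|=1.0187\ldots>0.9982\ldots=t^{2/3}\left(1-\frac7{48t^2}\right).
\]
Thus $r_2(\frac38\pi)>0$, and Lemma \ref{abstract}(ii) gives $r_2(t)>0$ for all $t\ge\frac38\pi$.
\end{proof}

\section{Discussion}\label{S7}

For a given order, Theorem \ref{pattern} reduces infinitely many inequalities to a finite computation. One evaluates the partial sums at $w_\nu$ until one of them is non-positive. From that index on, the partial sums are alternately lower and upper bounds for every zero of every cylinder function of that order.

For a single cylinder function with $\frac12<|\nu|<\nu_1$, one inequality for its first zero decides whether all its zeros are enveloped. For example, the first zero of $Y_1$ is $2.1971\ldots$, while $S_2(1,\frac34\pi)=2.1970\ldots$. Hence all zeros of $Y_1$ are enveloped, as are those of $J_1$. On the other hand, $R_2(\nu_1,w)<0$ for every $w\ge w_{\nu_1}$. By continuity, even the first zero of $J_\nu$ fails to be enveloped when $\nu$ is slightly below $\nu_1$. We have not proved that the set of $\nu\in(1,\nu_1)$ for which it is enveloped is an interval.

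In Theorem \ref{airy2}, the restriction on $t$ for the function $U$ cannot be weakened to $t\ge\frac18\pi$, because $r_2(\frac\pi8)=28/(3\pi^2)-1<0$. So the enveloping property of $a_k'$ and $b_k'$, unlike that of $a_k$ and $b_k$, does not extend to all negative zeros of all real linear combinations of the two functions.

\begin{thebibliography}{99}

\bibitem{BKP} \'A. Baricz, P. Kumar and S. Ponnusamy, Asymptotic behavior of zeros of Bessel function derivatives, arXiv:2510.12353.

\bibitem{Dunster} T. M. Dunster, Error bounds for a uniform asymptotic approximation of the zeros of the Bessel function $J_\nu(x)$, arXiv:2405.08208.

\bibitem{Duren} P. L. Duren, \emph{Univalent Functions}, Springer, New York, 1983.

\bibitem{EL} \'A. Elbert and A. Laforgia, A conjecture on the zeros of Bessel functions, \emph{J. Comput. Appl. Math.} \textbf{133} (2001), 683.

\bibitem{FO} B. R. Fabijonas and F. W. J. Olver, On the reversion of an asymptotic expansion and the zeros of the Airy functions, \emph{SIAM Rev.} \textbf{41} (1999), 762--773.

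\bibitem{FP} K.-J. F\"orster and K. Petras, Inequalities for the zeros of ultraspherical polynomials and Bessel functions, \emph{Z. Angew. Math. Mech.} \textbf{73} (1993), 232--236.

\bibitem{GG} L. Gatteschi and C. Giordano, Error bounds for McMahon's asymptotic approximations of the zeros of the Bessel functions, \emph{Integral Transform. Spec. Funct.} \textbf{10} (2000), 41--56.

\bibitem{Hartman} P. Hartman, On the products of solutions of second order disconjugate differential equations and the Whittaker differential equation, \emph{SIAM J. Math. Anal.} \textbf{8} (1977), 558--571.

\bibitem{Hethcote} H. W. Hethcote, Error bounds for asymptotic approximations of zeros of transcendental functions, \emph{SIAM J. Math. Anal.} \textbf{1} (1970), 147--152.

\bibitem{McMahon} J. McMahon, On the roots of the Bessel and certain related functions, \emph{Ann. of Math.} \textbf{9} (1894/95), 23--30.

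\bibitem{Nemes} G. Nemes, Proofs of two conjectures on the real zeros of the cylinder and Airy functions, \emph{SIAM J. Math. Anal.} \textbf{53} (2021), 4328--4349; arXiv:2010.13069.

\bibitem{DLMF} \emph{NIST Digital Library of Mathematical Functions}, https://dlmf.nist.gov/.

\bibitem{PS} G. Pittaluga and L. Sacripante, Inequalities for the zeros of the Airy functions, \emph{SIAM J. Math. Anal.} \textbf{22} (1991), 260--267.

\bibitem{Robertson} M. S. Robertson, On the coefficients of a typically-real function, \emph{Bull. Amer. Math. Soc.} \textbf{41} (1935), 565--572.

\bibitem{Watson} G. N. Watson, \emph{A Treatise on the Theory of Bessel Functions}, 2nd ed., Cambridge University Press, 1944.

\end{thebibliography}

\end{document}
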